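# A Cauchy–Schwarz proof of the LocalSpectral characterization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahoney, Orecchia and Vishnoi showed that the minimizer of a graph's Laplacian energy, among vectors sufficiently correlated with a seed, is a generalized personalized PageRank vector. Their proof uses semidefinite duality. We prove the theorem by substituting two vectors into one Cauchy–Schwarz inequality and applying the intermediate value theorem. The proof uses no relaxation, duality theorem, Lagrange multiplier, derivative or eigenvector expansion.

## 1. The theorem

Let $G$ be a connected weighted graph on $n\ge2$ vertices, with Laplacian $L$ and degree matrix $D$. Write

$$
\langle x,y\rangle=x^TDy,\qquad \|x\|^2=\langle x,x\rangle,\qquad
H=\{x\in\mathbb R^n:\langle x,\mathbf 1\rangle=0\},
$$

and let $S$ be the unit sphere of $H$. The second generalized eigenvalue of $L$ with respect to $D$ is $\lambda_2=\min_{z\in S}z^TLz>0$. Let $v_2\in S$ satisfy $Lv_2=\lambda_2Dv_2$.

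Given a seed $s\in S$ and a number $0\le\kappa<1$, the program $\mathsf{LocalSpectral}(G,s,\kappa)$ is

$$
\text{minimize } z^TLz\quad\text{subject to}\quad z\in S,\quad \langle z,s\rangle^2\ge\kappa .
$$

The following is the Solution Characterization theorem [1, Theorem 1], with its boundary case written out. As in [1], solutions are considered up to sign, and $^+$ denotes the Moore–Penrose pseudoinverse.

**Theorem.** *Assume $\langle s,v_2\rangle\ne0$. Let $x$ be any optimal solution, with its sign chosen so that $\langle x,s\rangle\ge0$.*

**(a)** *If $x^TLx>\lambda_2$, there are $\gamma\in(-\infty,\lambda_2)$ and $c\in(0,\infty)$ such that $(L-\gamma D)x=cDs$. Thus*

$$
x=c\,(L-\gamma D)^+Ds, \tag{$*$}
$$

*where, if $\gamma=0$, the right side is shifted by a constant vector so as to lie in $H$. Moreover, $\langle x,s\rangle^2=\kappa$, and $\pm x$ are the only optimal solutions.*

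**(b)** *If $x^TLx=\lambda_2$, then $Lx=\lambda_2Dx$. If $\lambda_2$ is simple, then $x=\pm v_2$, and $x$ is the limit of the normalized vectors $(L-\gamma D)^+Ds$ as $\gamma\uparrow\lambda_2$.*

The printed statement in [1] combines the two cases by allowing $c\in[0,\infty]$. Its proof explains that the case $x=v_2$ is to be read as the limiting case $\gamma=\lambda_2$. The shift at $\gamma=0$ is a small correction to [1]. Section 5 shows that none of these qualifications can be dropped.

## 2. Previous proofs and what is new

I know of three routes to this theorem or to closely related statements.

1. **Semidefinite duality.** The original proof [1] relaxes the program to a semidefinite program and invokes strong duality. It then uses complementary slackness and a rank count to return to vectors. Xiao, Ordozgoiti and Gionis [2] adapt this proof to signed graphs. Hansen and Mahoney [3] observe that the correlation constraint can be made linear, and obtain the formula by citing the S-procedure.

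2. **Hidden convexity.** For trust-region problems with side constraints, subtracting the least eigenvalue gives, under suitable conditions, an exact convex relaxation [4, 5]. One can then apply the optimality theory of convex programs.

3. **Multipliers and a secular equation.** This is the most elementary earlier route I know. Gander, Golub and von Matt [6] treat a quadratic form on a sphere with linear equality constraints, and Zhou, Bai and Li [7] give a detailed account. The method is closely related to that of Moré and Sorensen [8]. Li, Stoica and Wang [9] use it for a quadratic form on a spherical cap, which is essentially the present problem, in the setting of beamforming. One forms a Lagrangian, diagonalizes the matrix, and analyzes a rational equation for the multiplier. One must also show that the chosen root gives the global minimum. For the present theorem, one must further handle the inequality constraint and place the root strictly below $\lambda_2$.

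**What is new** is the proof. It rests on the fact that each PageRank vector maximizes a ratio of correlation to energy over the *whole* sphere, uniquely up to sign. This one fact does both jobs:

- Comparison with $v_2$ shows that the PageRank curve leaves the feasible set. This replaces the analysis of the secular equation.
- Comparison with $x$ shows that $x$ is the point where the curve leaves. This replaces the optimality conditions, and gives uniqueness and tightness of the constraint at the same time.

The ingredients are classical. Inequality (1) below is the extremal property of Capon's minimum-variance filter [10]. The eigenvalue shift appears in [4, 5], and following the resolvent curve until a constraint becomes tight is the idea behind [6, 8, 9]. To my knowledge, the argument that combines them as below has not appeared before.

## 3. The proof

The operator $B=D^{-1}L-\lambda_2I$ maps $H$ to itself. On $H$ it is self-adjoint and positive semidefinite, and $Bv_2=0$. For $z\in S$ put

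$$
Q(z)=\langle z,Bz\rangle=z^TLz-\lambda_2 .
$$

For $t\ge0$, the operator $M_t=I+tB$ is positive definite on $H$. Hence

$$
y_t=\frac{M_t^{-1}s}{\|M_t^{-1}s\|}
$$

is a continuous curve in $S$, with $y_0=s$ and $\langle y_t,s\rangle>0$.

Apply Cauchy–Schwarz, in the inner product $\langle\,\cdot\,,M_t\,\cdot\,\rangle$, to $z\in S$ and $M_t^{-1}s$. This gives

$$
F_t(z):=\frac{\langle z,s\rangle^2}{1+tQ(z)}\ \le\ \langle s,M_t^{-1}s\rangle,
\qquad\text{with equality if and only if } z=\pm y_t. \tag{1}
$$

**Take $z=v_2$.** We get

$$
0<\langle v_2,s\rangle^2=F_t(v_2)\le F_t(y_t)\le\frac1{1+tQ(y_t)},
$$

so $Q(y_t)\to0$ as $t\to\infty$.

**Take $z=x$.** Suppose $Q(x)>0$, as in (a). For large $t$ we have $Q(y_t)<Q(x)$, so $y_t$ is infeasible: $\langle y_t,s\rangle^2<\kappa$. Since $\langle y_0,s\rangle^2=1>\kappa$, some $t>0$ satisfies $\langle y_t,s\rangle^2=\kappa$. This $y_t$ is feasible, so

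$$
Q(x)\le Q(y_t)\qquad\text{and}\qquad \langle x,s\rangle^2\ge\kappa=\langle y_t,s\rangle^2 .
$$

Thus $F_t(x)\ge F_t(y_t)$, and (1), with our choice of sign, forces $x=y_t$. The same $t$ works for every optimal solution, which proves uniqueness.

**Return to the notation of the theorem.** For $t>0$ put $\gamma=\lambda_2-1/t$. Then $DM_t=t(L-\gamma D)$, so

$$
(L-\gamma D)y_t=cDs,\qquad c=\frac1{t\|M_t^{-1}s\|}>0 .
$$

The only generalized eigenvalue below $\lambda_2$ is $0$. So $L-\gamma D$ is invertible unless $\gamma=0$, when its kernel consists of the constant vectors. This gives $(*)$ and proves (a).

In case (b), $Q(x)=0$, so $Bx=0$. If $\lambda_2$ is simple, then $x=\pm v_2$, and $x$ is the only $z\in S$ with $Q(z)=0$ and $\langle z,s\rangle\ge0$. Every limit point of $y_t$ as $t\to\infty$ has these two properties. Since $S$ is compact, $y_t\to x$. ∎

## 4. By-products

The proof above is complete. This section shows that the further information supplied by the longer proofs also follows from (1). Write $\kappa_t=\langle y_t,s\rangle^2>0$ and $q_t=Q(y_t)$.

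**The converse.** *For every $t>0$, the optimal solutions of $\mathsf{LocalSpectral}(G,s,\kappa_t)$ are exactly $\pm y_t$.* Any other feasible $z$ has $F_t(z)<F_t(y_t)$ and $\langle z,s\rangle^2\ge\kappa_t$. Hence $Q(z)>Q(y_t)$.

**Exactness of the semidefinite relaxation.** Let $L_K=D-D\mathbf 1\mathbf 1^TD/(\mathbf 1^TD\mathbf 1)$. The dual program in [1] maximizes $\alpha+\beta\kappa$ subject to

$$
L\succeq\alpha L_K+\beta\,Dss^TD,\qquad \beta\ge0. \tag{2}
$$

In case (a), take $\alpha=\gamma$ and $\beta=1/(t\langle s,M_t^{-1}s\rangle)$. Then (1) reads

$$
z^TLz\ge\alpha+\beta\langle z,s\rangle^2\qquad(z\in S),
$$

with equality at $x$. All three matrices in (2) annihilate $\mathbf 1$, and $z^TL_Kz=1$ on $S$. So (2) holds, and $\alpha+\beta\kappa=x^TLx$. In case (b), take $(\alpha,\beta)=(\lambda_2,0)$. By weak duality, the relaxation is exact in both cases.

**Monotonicity.** *Both $q_t$ and $\kappa_t$ are nonincreasing in $t$.* For $0\le t<u$, multiply the inequalities

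$$
F_t(y_t)\ge F_t(y_u),\qquad F_u(y_u)\ge F_u(y_t).
$$

Cancelling $\kappa_t\kappa_u$ and clearing denominators gives $(u-t)(q_t-q_u)\ge0$. Thus $q_t\ge q_u$, and the first inequality then gives $\kappa_t\ge\kappa_u$.

The algorithm in [1, Theorem 2] combines the characterization with linear-system solvers and a binary search over $\gamma$. This monotonicity is what that search requires. I make no claim here about the running times of the solvers.

## 5. The qualifications in the statement are necessary

Let $G$ be the unweighted path on three vertices. Then $D=\operatorname{diag}(1,2,1)$, $\lambda_2=1$ and $v_2=(1,0,-1)^T/\sqrt2$. The seed $s=(3,-2,1)^T/\sqrt{18}$ satisfies all the hypotheses.

**Case (b) requires a limit.** For $\kappa=0$ the optimum is $v_2$. If $(*)$ held with $\gamma<1$ and finite $c$, then $(1-\gamma)v_2=cs$, which is false.

**The shift at $\gamma=0$ is required.** Here $M_1=D^{-1}L$, and $L(2,-1,0)^T=D(3,-2,1)^T$. Hence $y_1=(2,-1,0)^T/\sqrt6$ and $\kappa_1=25/27$. By the converse in Section 4, $y_1$ is optimal for $\kappa=25/27$.

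Since $Ly_1$ is parallel to $Ds$ and $Dy_1$ is not, the equation $(L-\gamma D)y_1=cDs$ forces $\gamma=0$. But every vector in the range of $L^+$ has coordinate sum zero, and $y_1$ does not.

**The limit in (b) requires $\lambda_2$ to be simple.** On the unweighted triangle, every vector in $S$ has energy $\lambda_2$, so every feasible vector is optimal. Formula $(*)$ and its limits produce only multiples of $s$.
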